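\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Absence of arrested transport for dipolar fermions
in one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time expansion of $N$ dipolar fermions released from a
harmonic trap into an infinite one-dimensional optical lattice. For the
continuum Hamiltonian, with all bands retained, we prove three results for
every $N\ge2$. First, repulsion never arrests the cloud: its radius grows
linearly in time at every coupling, lattice depth and trap frequency. The
same holds for weak and strong attraction and, outside a discrete set of
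trap frequencies, for all remaining attractive couplings. Second, in a deep
lattice a moderate interaction of either sign binds the fermions, with
probability close to one at all times, into a cluster of speed at most
$J^{N-\epsilon}$, where $J$ is the tunneling amplitude. Third, at strong
repulsion $g$ the expansion velocity is asymptotic to
$c_N\omega^{3/5}g^{1/5}$, where $\omega$ is the trap frequency and $c_N$ is
an explicit constant independent of the lattice depth.
\end{abstract}

\maketitle

\section{Introduction}

How interactions change the motion of particles through a periodic potential
is a basic question of transport theory. Cold atoms address it directly: a
cloud is prepared in a trap, the trap is removed, and the spreading in an
optical lattice is recorded. Contact interactions can slow the core of the
cloud drastically~\cite{Schneider,Ronzheimer}. A finite bandwidth even binds
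particles that repel each other~\cite{Winkler}.

Dipolar forces extend this binding to particles on different sites. In
single-band models they produce dynamically bound clusters and
quasi-localization without disorder~\cite{Barbiero,LiSantos,Gupta}. Few-body
bound states whose velocity falls exponentially with their size have been
studied for power-law interactions in Ref.~\cite{LiZH}.

The continuum problem was simulated by Chakrabarti, Chavda, Trombettoni and
Gammal~\cite{Source}, for four to seven fermions in at most seventeen wells.
They found that intermediate repulsion arrests the spreading, that stronger
repulsion restores it, and that attraction gives stable clusters. Arrested
transport has also been reported for dipolar bosons~\cite{Roy}. Calculations
in a finite box over a finite time cannot decide whether such an arrest is
permanent, and we know of no published theorem that does. Ballistic motion
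is established for operators periodic in all
coordinates~\cite{AschKnauf,Sabri} and for certain partially periodic
operators~\cite{Black}. Here, however, the interaction destroys periodicity
in the relative coordinates, while the lattice does not decay in them.
General many-body propagation estimates, such as those of Ref.~\cite{Lemm},
bound the speed from above.

We treat the Hamiltonian and the quench of Ref.~\cite{Source} on the infinite
line, for arbitrary $N$ and infinite time. The main result,
Theorem~\ref{th:main}, says that a nonzero part of the state escapes
ballistically at every repulsive coupling. The reported arrest therefore
cannot be permanent. The theorem also covers attraction, apart from a
possible discrete set of trap frequencies in a bounded window of couplings.
Its proof combines the positivity of the trapped ground state with a
variational inequality at the lower edge of the energy-momentum spectrum.
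Theorems~\ref{th:cluster} and~\ref{th:strong} turn the other observations of
Ref.~\cite{Source} into quantitative laws: a suppression of the cluster speed
to at most $J^{N-\epsilon}$, and a sharp $g^{1/5}$ law at strong repulsion.

Section~II defines the model, Sec.~III gives the criterion for ballistic
motion, and Sec.~IV collects the one-body input. The three theorems are
stated and proved in Sec.~V and discussed in Sec.~VI. Two appendices contain
the longer estimates.

\section{Hamiltonian and quench protocol}

We measure lengths in inverse lattice wave vectors and energies in recoil
units, with $\hbar=1$. The Hamiltonian of $N\ge2$ spin-polarized fermions is
\begin{gather}
H=H_0+gW,\qquad H_0=\sum_{i=1}^N h_i,\qquad h=p^2+V(x),\qquad
V(x)=V_0\sin^2x,\\
W=\sum_{i<j}w(x_i-x_j),\qquad w(r)=\frac1{|r|^3+\alpha}.
\end{gather}
Here $V_0\ge0$, $\alpha>0$, and $g>0$ means repulsion. An antisymmetric wave
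function is determined by its values on $D=\{x_1<\dots<x_N\}$, where it obeys
Dirichlet conditions.

The initial state $\psi$ is the normalized ground state of
\begin{equation}
H_\omega=H+\tfrac12\omega^2|x|^2,\qquad |x|^2=\sum_i x_i^2,\qquad \omega>0 .
\end{equation}
We use the standard facts that $\psi$ is nondegenerate, positive on $D$ and
decays faster than any exponential, and that $e^{-TH}$ is positivity
improving on $D$~\cite{RS}. At $t=0$ the trap is switched off, so that
$\psi(t)=e^{-itH}\psi$.

Let $\Pr_t$ be the probability with density $|\psi(t)|^2$. The root mean
square radius and the asymptotic velocities are
\begin{equation}
R(t)=N^{-1/2}\||x|\psi(t)\|,\qquad
v_-=\liminf_{t\to\infty}\frac{R(t)}t,\qquad
v_+=\limsup_{t\to\infty}\frac{R(t)}t .
\end{equation}
Energy conservation gives $v_+<\infty$. We call the expansion
\emph{ballistic} if
\begin{equation}
\liminf_{t\to\infty}\Pr\nolimits_t(|x|>ct)>0\quad\text{for some }c>0 .
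\label{eq:ball}
\end{equation}
This implies $v_->0$. Below, $c$ and $C$ are positive constants that may
depend on the parameters held fixed.

\section{Methods}

The translation $\mathcal T$ of all particles by one period $\pi$ commutes
with $H$. Writing $\mathcal T=e^{-i\pi K}$ defines the total quasimomentum
$K$ modulo $2$. Let $H(K)$ be the Hamiltonian at fixed $K$. The lower edge of
the energy-momentum spectrum,
\begin{equation}
\E(K)=\inf\operatorname{spec}H(K),
\end{equation}
is a continuous function. By the \emph{spectral support} of $\psi$ we mean
the support of its joint spectral measure for $(H,K)$. The center of mass is
$X=N^{-1}\sum_ix_i$, with velocity $\dot X=2N^{-1}\sum_ip_i$.

The following criterion uses the boost identity familiar from the theory of
the Drude weight and of energy-momentum spectra~\cite{Kohn,CDZ}. It does not
require $\E(K)$ to be an eigenvalue.

\begin{lemma}\label{lem:edge}
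Suppose that the spectral support of $\psi$ contains a point $(E_*,K_*)$ with
\begin{equation}
\E(K_*+q)>E_*+q^2/N\quad\text{for some real }q .
\label{eq:crit}
\end{equation}
Then the expansion is ballistic.
\end{lemma}

\begin{proof}
Conjugation by $e^{iqX}$ maps $K$ to $K+q$ and $H$ to $H+q\dot X+q^2/N$.
Applied to the operator inequality $H\ge\E(K)$, it gives
\begin{equation}
q\dot X\ \ge\ \E(K+q)-H-q^2/N .
\label{eq:boost}
\end{equation}
The right side is conserved, and by continuity it is at least $c>0$ near
$(E_*,K_*)$. Choose real smooth cutoffs $f,\chi$ supported there such that
$\Pi=f(H)\chi(K)$ satisfies $\Pi\psi\ne0$. Integrating Eq.~(\ref{eq:boost})
in the state $\Pi\psi(t)$ yields
\begin{equation}
|\langle\Pi\psi(t),X\Pi\psi(t)\rangle|\ge ct-C .
\end{equation}

The operator $\Pi$ is a superposition of the operators
$e^{-isH}\mathcal T^m$ with rapidly decreasing coefficients. We have
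$[X,\mathcal T^m]=\pi m\mathcal T^m$ and
$\|[X,e^{-isH}]\varphi\|\le C|s|\,\|(H+C)^{1/2}\varphi\|$. Hence
$\|[X,\Pi]\psi(t)\|\le C$ for all $t$, and therefore
$|\langle\Pi^2\psi(t),X\psi(t)\rangle|\ge ct-C$. Energy conservation also
gives $\|X\Pi^2\psi(t)\|\le C(1+t)$. Splitting the last scalar product at
$|X|=\eta t$, we obtain
\[
ct-C\le C\eta t+C(1+t)\Pr\nolimits_t(|X|>\eta t)^{1/2}.
\]
For small $\eta$ this proves Eq.~(\ref{eq:ball}).
\end{proof}

\section{Expansion dynamics for noninteracting fermions}

For $g=0$ the particles move asymptotically with their Bloch
velocities~\cite{AschKnauf}. We need standard facts about the two ends of the
one-body spectrum~\cite{RS}.

Write the Bloch waves of the lowest band as $e^{ikx}b_k(x)$, $|k|<1$, with
$b_k$ periodic and of unit mean square. Near $k=0$,
\begin{equation}
e(k)=e_0+\mu k^2+O(k^4),\qquad b_k=b+O(k)\ \text{ in }C^1,
\label{eq:low}
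\end{equation}
where $\mu>0$, $b>0$, and $k=0$ is the only minimum of the band. In a deep
lattice the velocity is $e'(k)=2\pi J[\sin\pi k+o(1)]$, with~\cite{BDZ}
\begin{equation}
J\simeq\frac4{\sqrt\pi}V_0^{3/4}e^{-2\sqrt{V_0}} .
\label{eq:J}
\end{equation}

Fast particles are nearly free unless they are Bragg reflected at integer
$k$. We denote the dispersion in the extended zone scheme by $e(k)$ as well.

\begin{lemma}\label{lem:fast}
Fix $0<\delta<1/2$. For $\operatorname{dist}(k,\Z)\ge\delta$ and large $|k|$
there is a Bloch wave $e^{ikx}\sum_mc_m(k)e^{2imx}$ of energy $e(k)$, with
$c_0=1$ and
\begin{equation}
|\partial_k^j(e(k)-k^2-V_0/2)|+2^{|m|}|\partial_k^jc_m(k)|\le C_j/|k|
\qquad(m\ne0,\ j\ge0).
\end{equation}
If $\hat\varphi$ is supported on such $k$ with $|k|\ge k_0$, then
$\mathcal B\varphi=\sum_me^{2imx}c_m(p)\varphi$ satisfies
\begin{equation}
\|\mathcal B\varphi-\varphi\|\le C\|\varphi\|/k_0,\qquad
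e^{-ith}\mathcal B\varphi=\mathcal Be^{-ite(p)}\varphi .
\label{eq:B}
\end{equation}
\end{lemma}

\begin{proof}
Put $(Lc)_m=-\frac14V_0(c_{m-1}+c_{m+1})$. The eigenvalue equation reads
\[
e=k^2+\frac{V_0}2+(Lc)_0,\qquad
c_m=-\frac{(Lc)_m-(Lc)_0c_m}{4m(m+k)}\quad(m\ne0).
\]
For complex $k$ within $\delta/2$ of the allowed set,
$|4m(m+k)|\ge\delta|k|$. The second equation is then a contraction on a ball
of radius $C/|k|$ in the norm $\sum_{m\ne0}2^{|m|}|c_m|$. Its solution is
analytic in $k$, and Cauchy's estimates bound the derivatives. Summing over
$m$ and superposing the Bloch waves gives Eq.~(\ref{eq:B}).
\end{proof}

\section{Expansion dynamics for interacting fermions}

\subsection{Absence of arrest}

\begin{theorem}\label{th:main}
Fix $N\ge2$, $V_0\ge0$ and $\alpha>0$. There are constants
$0<g_1\le g_2<\infty$ such that the expansion is ballistic, and hence
$0<v_-\le v_+<\infty$, in each of the following cases:
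\begin{enumerate}
\item[(i)] $g>-g_1$ and $\omega>0$ arbitrary. This includes every repulsive
coupling.
\item[(ii)] $g<-g_2$ and $\omega>0$ arbitrary.
\item[(iii)] $g\in\R$ arbitrary, and $\omega$ outside a bounded set,
depending on $g$, that can accumulate only at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Shift the energy so that $e_0=0$, and let $u_T=e^{-TH}\psi$. This vector has
the same spectral support as $\psi$. We will show that the support reaches
close enough to the lower edge for Lemma~\ref{lem:edge} to apply.

Appendix~\ref{app:low} fixes $g_1$ and proves the following for $g>-g_1$.
The interaction is negligible at low energy, in the sense that
\begin{gather}
\lim_{T\to\infty}\|f(TH)-f(TH_0)\|=0\qquad(f\in C_c(\R)),\label{eq:norm}\\
\E(K)\ge(\mu/N-o(1))K^2\qquad(K\to0).\label{eq:edge}
\end{gather}
Moreover, along some sequence $T\to\infty$,
\begin{equation}
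\|e^{|x|/\sqrt T}u_T\|+\sqrt T\,\|H_0^{1/2}u_T\|\le C\|u_T\| .
\label{eq:compact}
\end{equation}

Let $B(x)=\prod_ib(x_i)$ and define on $\R^N$
\[
F_T(y)=T^{N/4}\,(u_T/B)(\sqrt T\,y)\,/\,\|u_T\| .
\]
Recall that $\|H_0^{1/2}u\|^2=\int B^2|\nabla(u/B)|^2$. By
Eq.~(\ref{eq:compact}), $F_T$ is bounded in $H^1$ and $e^{|y|}F_T$ is bounded
in $L^2$. Also $\|F_T\|\ge c$. A subsequence therefore converges in
$L^2\cap L^1$ to some $F\ne0$ with $e^{|y|}F\in L^2$. The Fourier transform
$\hat F$ is real analytic, so \emph{it vanishes on no open set}.

The amplitude of $u_T$ with all particles in the lowest band is
\[
\tilde u_T(k)=(2\pi)^{-N/2}\int e^{-ik\cdot x}
\prod_i\overline{b_{k_i}(x_i)}\;u_T(x)\,dx .
\]
The functions $B(\sqrt Ty)^2$ converge weakly to their mean, which is $1$.
With Eq.~(\ref{eq:low}) this gives, for every $\kappa\in\R^N$,
\[
T^{-N/4}\tilde u_T(\kappa/\sqrt T)/\|u_T\|\to\hat F(\kappa).
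\]

Take continuous $f$ and $\chi$, supported within $\eta$ of $\mu/N$ and of $1$
respectively, and nonzero at these points. Represent $K$ in $(-1,1]$. On the
lowest band $H_0=\sum_ie(k_i)$ and $K\equiv\sum_ik_i$. Equation~(\ref{eq:norm})
and Fatou's lemma give
\begin{equation}
\liminf\frac{\|f(TH)\chi(\sqrt TK)u_T\|^2}{\|u_T\|^2}\ge
\int\Big|f(\mu|\kappa|^2)\,\chi\Big(\sum_i\kappa_i\Big)\hat F(\kappa)\Big|^2
d\kappa>0 .
\end{equation}
The integral is positive because the cutoffs are nonzero near
$\kappa=(1,\dots,1)/N$.

Thus, for arbitrarily large $T$, the spectral support of $\psi$ contains a
point with $|TE_*-\mu/N|\le\eta$ and $|\sqrt TK_*-1|\le\eta$. Choose
$q=\mu/\sqrt T$. By Eq.~(\ref{eq:edge}),
\[
T\Big[\E(K_*+q)-E_*-\frac{q^2}N\Big]\ge
\frac{\mu(1+\mu)^2-\mu-\mu^2}N-C\eta-o(1)
=\frac{\mu^2+\mu^3}N-C\eta-o(1).
\]
This is positive for small $\eta$ and large $T$, so Lemma~\ref{lem:edge}
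applies.
\end{proof}

This argument works for any initial state of finite energy that is
nonnegative on $D$ and decays exponentially.

\begin{proof}[Proof of (ii)]
Put $W_m=\binom N2/\alpha$ and $d=w(0)-w(1)>0$. If $x_N-x_1\ge1$, then
$W\le W_m-d$. The rest of $D$ is bounded modulo $\mathcal T$. For $g<0$ the
essential spectrum of $H(0)$ therefore lies above $g(W_m-d)$. A fixed trial
function with all particles sufficiently close together gives
$\E(0)\le C+g(W_m-d/2)$. For large $-g$, it follows that $\E(0)$ is an
isolated eigenvalue. It is simple, with a positive eigenfunction
$\Phi$~\cite{RS}.

For small $K$, $\E(K)$ is then an analytic simple eigenvalue. The component
$\psi_K=\sum_me^{i\pi Km}\mathcal T^m\psi$ depends continuously on $K$, and
$\langle\Phi,\psi_0\rangle>0$. Hence $(\E(K),K)$ belongs to the spectral
support for small $K$.

Write the normalized eigenfunction at $K\ne0$ as $\Phi f$. Then
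$\E(K)-\E(0)=\int\Phi^2|\nabla f|^2>0$, since $f$ changes phase under
$\mathcal T$ and cannot be constant. So $\E'(K_*)\ne0$ for some small $K_*$.
Equation~(\ref{eq:crit}) holds for small $q$ of the same sign as $\E'(K_*)$.
\end{proof}

\begin{proof}[Proof of (iii)]
We construct an escaping vector by Cook's method~\cite{RS}, letting $H$ act on
all of $L^2(\R^N)$. Take disjoint compact intervals $I_i\subset(0,\infty)$
and nonzero smooth functions $f_i\ge0$ supported in their interiors. Let
$\chi\ge0$ be smooth, nonzero, $1$-periodic, and zero near $\Z$. For large
$n$ define
\[
\hat\varphi_i(k)=n^{-1/2}f_i(k/n)\chi(k),\qquad
\varphi=\bigotimes_i\varphi_i,\qquad
\Theta(t)=\bigotimes_ie^{-ith}\mathcal B\varphi_i .
\]

By Lemma~\ref{lem:fast}, the $i$th factor of $\Theta(t)$ is an oscillatory
integral with phase $kx-te(k)$, where $e'(k)=2k+O(1/n)$. For $x\notin2ntI_i$
and $nt\ge1$, integration by parts bounds it by $C_jn^{1/2}(|x|+nt)^{-j}$ for
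every $j$. Consequently $\|W\Theta(t)\|\le C(nt)^{-3}$ for $t\ge n^{-1/2}$.
Since $W$ is bounded, $\int_0^\infty\|W\Theta(t)\|dt\le Cn^{-1/2}$. The limit
$\Phi_n=\lim_{t\to\infty}e^{itH}\Theta(t)$ thus exists and satisfies
\[
\|\Phi_n-\varphi\|\le Cn^{-1/2},\qquad
\lim_{t\to\infty}\|\one(|x|\le cnt)e^{-itH}\Phi_n\|=0 .
\]
By unitarity, any initial state with $\langle\Phi_n,\psi\rangle\ne0$ obeys
Eq.~(\ref{eq:ball}).

Now take $\omega=n^2$. In the variable $y=nx$, the operator $H_\omega/n^2$
equals $-\Delta+|y|^2/2$ up to a perturbation of norm $O(n^{-2})$. The
rescaled ground state converges to the Slater determinant $\Psi$ of the lowest
oscillator states. Its Fourier transform is a constant times a Gaussian times
$\prod_{i<j}(k_j-k_i)$, and has constant phase on $\prod_iI_i$. Hence
\[
\langle\Phi_n,\psi\rangle\to\Big(\int_0^1\chi\Big)^N
\int\prod_if_i(k_i)\,\hat\Psi(k)\,dk\ne0 .
\]
This proves ballistic expansion for all large $\omega$.

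Finally, fix one such $n$ and let $\omega$ vary. The simple ground state of
$H_\omega$ is real analytic in $\omega>0$~\cite{RS}. So is its overlap with
$\Phi_n$. This overlap is not identically zero, so its zeros are isolated.
\end{proof}

\subsection{Slow clusters in a deep lattice}

Theorem~\ref{th:main} allows the escape to be very slow, and in a deep lattice
it is. The tight-binding estimate that an $N$-particle cluster moves only at
order $J^N$ is well known (see Ref.~\cite{LiZH}). The next result proves this
upper bound, up to an arbitrarily small loss in the exponent, for the
continuum quench and for all times. Well $j$ means the cell
$|x-\pi j|<\pi/2$.

\begin{theorem}\label{th:cluster}
Fix $N\ge2$, $\alpha>0$, $\omega>0$, $0<\epsilon<1$, and a coupling $g\ne0$
with
\begin{equation}
g<\frac{\pi^5\omega^2}{2\zeta(3)} .
\label{eq:g0}
\end{equation}
There is $L>0$ such that, for all sufficiently large $V_0$ and all $t\ge0$,
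\begin{equation}
\Pr\nolimits_t\big(\text{the fermions occupy $N$ consecutive wells, and }
|X|\le L+J^{N-\epsilon}t\big)\ge1-\epsilon .
\end{equation}
\end{theorem}

\begin{proof}
We use a complex gauge transformation of Combes--Thomas type~\cite{CT}.
Throughout, $o(1)$ refers to $V_0\to\infty$, in operator norm where
applicable.

\emph{One particle.} Fix a small $\eta>0$. Let $\rho'$ be smooth and
$\pi$-periodic, with $0\le\rho'\le(1-\eta)|\sin x|$ and $\rho'=0$ within
$\eta$ of $\pi\Z$. By taking $\eta$ small we can make
$\sigma=\int_0^\pi\rho'$ as close to $2$ as we wish. For
$|\operatorname{Im}z|\le\sqrt{V_0}$ set
\[
h_z=e^{-iz\rho}he^{iz\rho}=(p+z\rho')^2+V,\qquad
H_z=\sum_i(h_z)_i+gW .
\]

Let $a_j$ be the periodic ground state $b$, smoothly cut off to
$|x-\pi j|<\eta/2$ and normalized. Let $P_1$ project onto the span of the
$a_j$. The harmonic approximation and tunneling estimates~\cite{Simon} give
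the following: $\|(h-e_0)a_j\|\to0$; $\|(x-\pi j)a_j\|\to0$;
$e_0=(1+o(1))\sqrt{V_0}$; and on $|x-\pi j|<\eta$ the Dirichlet levels of $h$
are $(2m+1+o(1))\sqrt{V_0}$, with ground state $a_j+o(1)$.

Since $\rho'a_j=0$, both $(h_z-e_0)P_1$ and $P_1(h_z-e_0)$ are $o(1)$. Next,
\[
\operatorname{Re}h_z=(p+\rho'\operatorname{Re}z)^2+V
-(\rho'\operatorname{Im}z)^2 .
\]
This operator coincides with $h$ within $\eta$ of the minima, and its
potential is at least $cV_0$ at distance $\eta/2$ or more from them. A
partition of unity on the scale $\eta$ costs $O(1)$ in kinetic energy.
Therefore $\operatorname{Re}h_z-e_0\ge c\sqrt{V_0}$ on the range of $1-P_1$.

\emph{$N$ particles.} The range of $P=P_1^{\otimes N}$ in the antisymmetric
space is spanned by the Slater determinants $|S\rangle$ of the $a_j$,
$j\in S$, where $S\subset\Z$ has $N$ elements. Because $w$ is Lipschitz,
$WP=W_{\rm cl}P+o(1)$, where $W_{\rm cl}|S\rangle=W(\pi S)|S\rangle$. With
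respect to $P$ and $1-P$ we obtain, uniformly in $z$,
\begin{equation}
H_z-Ne_0=(gW_{\rm cl}\oplus A_z)+o(1),\qquad
\operatorname{Re}A_z\ge c\sqrt{V_0} .
\label{eq:block}
\end{equation}

Call $S$ a \emph{block} if it consists of consecutive integers. All blocks
have the same value $W_*$ of $W_{\rm cl}$. Every other set has
$W_{\rm cl}\le W_*-[w(\pi)-w(2\pi)]$. Put $\gamma=|g|[w(\pi)-w(2\pi)]$. On the
circle of radius $\gamma/2$ around $gW_*$, Eq.~(\ref{eq:block}) and a Neumann
series show that the resolvent of $H_z-Ne_0$ is that of $gW_{\rm cl}$, extended
by zero, up to $o(1)$. The enclosed Riesz projection therefore differs by
$o(1)$ from the projection onto blocks. The same argument applies at each
fixed quasimomentum, where the blocks span a single state.

For $z=0$ we obtain an isolated simple band $E_b(K)$ of $H$. For real $z$, the
operator $H_z$ at quasimomentum zero is unitarily equivalent to
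$H(N\sigma z/\pi)$. Hence $E_b$ continues analytically to the strip
$|\operatorname{Im}K|\le N\sigma\sqrt{V_0}/\pi$, and stays there within
$\gamma/2$ of a constant. It has period $2$, so for $m\ne0$ its $m$th Fourier
coefficient is at most $\gamma e^{-|m|N\sigma\sqrt{V_0}}$. By
Eq.~(\ref{eq:J}), for $\sigma$ close to $2$ and large $V_0$,
\begin{equation}
\max_K|E_b'(K)|\le Ce^{-N\sigma\sqrt{V_0}}\le J^{N-\epsilon/2}.
\label{eq:speed}
\end{equation}

\emph{Initial state.} Consider the classical energy
\[
E_{\rm cl}(S)=gW(\pi S)+\tfrac12\pi^2\omega^2\sum_{j\in S}j^2 .
\]
The sum $\sum j^2$ is minimized by one centered block for odd $N$ and by two
for even $N$. For any other set it is larger by at least $N-1$. Also
$W_*<(N-1)\zeta(3)/\pi^3$. Under condition~(\ref{eq:g0}), the centered blocks
are therefore the only minimizers of $E_{\rm cl}$, and are separated from all
other sets by a gap.

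Using such a block as a trial state gives
$\langle\psi,H_\omega\psi\rangle\le Ne_0+\min E_{\rm cl}+o(1)$. Since the trap
is nonnegative, Eq.~(\ref{eq:block}) implies $\|(1-P)\psi\|\to0$. Now truncate
the total trap potential at a large constant, which preserves the minimizers
and a gap. The truncated potential is bounded and Lipschitz, so it can be
treated like $W$. Together with $H_0\ge Ne_0$, the energy bound then forces
$\psi=\psi_b+o(1)$, where $\psi_b$ is a normalized combination of centered
blocks.

\emph{Evolution.} The vector $\psi_b$ lies in the band up to $o(1)$, so
\[
\sup_t\|\psi(t)-e^{-itE_b(K)}\psi_b\|\to0 .
\]
The operator $e^{-itE_b(K)}$ is a function of $\mathcal T$ and maps $\psi_b$
to a superposition of blocks. Moreover
$\|Xe^{-itE_b(K)}\psi_b\|\le C+t\max|E_b'|$. Chebyshev's inequality and
Eq.~(\ref{eq:speed}) complete the proof.
\end{proof}

The relation $\psi=\psi_b+o(1)$ also holds at $g=0$. The fermions then lie in
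the lowest band up to $o(1)$, with quasimomenta spread over the zone, and by
Sec.~IV their typical speed is of order $J$. The interaction thus lowers the
typical speed from order $J$ to at most $J^{N-\epsilon}$, whichever its sign.

\subsection{Expansion velocity at strong repulsion}

\begin{theorem}\label{th:strong}
For fixed $N\ge2$, $V_0\ge0$, $\alpha>0$ and $\omega>0$,
\begin{equation}
\lim_{g\to+\infty}\frac{v_\pm}{\omega^{3/5}g^{1/5}}=c_N,\qquad
c_N^2=\frac8{5N}\min_{y\in D}\Big[\sum_{i<j}\frac1{|y_i-y_j|^3}
+\frac{|y|^2}2\Big].
\end{equation}
For example, $c_2=\sqrt2\,6^{-3/10}$.
\end{theorem}

The limit $t\to\infty$ is taken first, so Bragg reflection has to be
controlled for infinite time.

\begin{proof}
Put $n=g^{1/5}$, $\U(y)=\sum_{i<j}|y_i-y_j|^{-3}$ and
$G(y)=\U(y)+\omega^2|y|^2/2$. The function $G$ is uniformly convex on $D$ and
has a unique minimizer $\bar y$. Stationarity under dilations gives
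$3\U(\bar y)=\omega^2|\bar y|^2$, so $\U(\bar y)=\frac25G(\bar y)$. After
scaling out $\omega$, the claim becomes $v_\pm/n\to2\sqrt{\U(\bar y)/N}$.

For large $n$ and $x\in D$,
\begin{equation}
gW(x)+\tfrac12\omega^2|x|^2\ge n^2G(\bar y)+c|x-n\bar y|^2-C .
\end{equation}
To see this, write $x=ny$ and fix a small $\eta$. If all gaps of $y$ are at
least $\eta$, then $gW=n^2\U(y)+O(1/n)$ and convexity applies. Otherwise
$gW\ge n^2/(2\eta^3)$, which suffices.

A fixed bump centered at $n\bar y$ has trapped energy at most
$n^2G(\bar y)+C$. The normalized restriction $\psi_D=\sqrt{N!}\,\one_D\psi$
therefore obeys
\begin{equation}
\|\nabla\psi_D\|+\||x-n\bar y|\psi_D\|\le C .
\label{eq:tight}
\end{equation}
Subtracting the trap energy gives
$\langle\psi,H\psi\rangle\le n^2\U(\bar y)+Cn$. Since $V,W\ge0$,
\[
\frac d{dt}\||x|\psi(t)\|\le2\|\nabla\psi(t)\|
\le2\langle\psi,H\psi\rangle^{1/2}.
\]
This proves the upper bound on $v_+$.

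By Eq.~(\ref{eq:tight}), the functions $\psi_D(\,\cdot+n\bar y)$ lie in a
compact subset of $L^2(\R^N)$. Lemma~\ref{lem:packet} of
Appendix~\ref{app:strong} then shows that $e^{-itH}\psi_D$ stays within
$\eta nt$ of a straight line $Z(t)$, for all $t\ge n^{3/4}$, up to a norm
error that vanishes as $n\to\infty$. Here $\eta>0$ is arbitrary, and the line
has speed $2n[\U(\bar y)^{1/2}+o(1)]$. The state $\psi(t)$ is a sum of $N!$
permuted copies of $e^{-itH}\psi_D$, and permutations preserve $|x|$. Hence
\[
\sup_{t\ge n^{3/4}}\Pr\nolimits_t\big(\big||x|-|Z(t)|\big|>\eta nt\big)\to0 ,
\]
which gives the matching lower bound on $v_-$.
\end{proof}

\section{Conclusions}

In a deep lattice the typical expansion speed depends nonmonotonically on the
dipolar repulsion. It is of order $J$ without interaction, at most
$J^{N-\epsilon}$ at moderate coupling, and asymptotic to
$c_N\omega^{3/5}g^{1/5}$ at strong coupling. This confirms, for every $N$, the
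trend found numerically in Ref.~\cite{Source}. A permanent arrest, however,
occurs at no repulsive coupling and no finite lattice depth. A plateau of the
radius must end if the lattice and the observation time are long enough.

Several questions remain open. Theorem~\ref{th:main} gives no explicit value
for the escaping fraction or its speed, and we have not excluded the
exceptional trap frequencies for $-g_2\le g\le-g_1$.
Theorem~\ref{th:cluster} is an upper bound on the bulk of the distribution. It
does not bound $R(t)$, to which rare fast atoms may contribute. Finally, $N$ is
arbitrary but fixed, and the constants are not claimed to be uniform in $N$.

\appendix

\section{Low-energy estimates}\label{app:low}

Here $e_0=0$. We first fix $g_1$. An antisymmetric $\varphi$ vanishes at
$x_1=x_2$, and
\[
\langle\varphi,h_1\varphi\rangle
=\int b(x_1)^2\,|\partial_1(\varphi/b(x_1))|^2 .
\]
Since $w(r)\le C/r^2$, Hardy's inequality in $x_1$ gives
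$w(x_1-x_2)\le Ch_1$. We can thus choose $g_1>0$ with $g_1W\le H_0$. For every
$g>-g_1$,
\begin{equation}
0\le H_0\le CH,\qquad W\le CH .
\label{eq:forms}
\end{equation}

\begin{proof}[Proof of Eqs.~(\ref{eq:norm}) and~(\ref{eq:edge})]
Let $\varphi$ be antisymmetric and belong to the spectral subspace
$H_0\le\kappa^2$, with $\kappa$ small. As a function of $x_1$ it is a
superposition of lowest-band waves with $|k|\le C\kappa$. Let $m$ be its $L^2$
norm in $x_1$, at fixed values of the other coordinates.
Equation~(\ref{eq:low}) and the Cauchy--Schwarz inequality in $k$ give
\[
|\varphi|\le C\kappa^{1/2}m,\qquad
|\partial_1(\varphi/b(x_1))|\le C\kappa^{3/2}m .
\]
Since $\varphi$ vanishes at $r=x_1-x_2=0$, we have
$|\varphi|^2\le C\min(\kappa,r^2\kappa^3)m^2$. Integration against $w$ gives
$\|W^{1/2}\varphi\|^2\le C\kappa^3|\ln\kappa|\,\|\varphi\|^2$.

On the complementary subspace we use $W\le CH_0$. Together these bounds yield
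\[
\lambda^{1/2}\|W^{1/2}(H_0+\lambda)^{-1}\|\le
C\lambda^{1/2}\kappa^{-1}+C\lambda^{-1/2}\kappa^{3/2}|\ln\kappa|^{1/2}.
\]
For $\kappa=\lambda^{2/5}$ the right side vanishes as $\lambda\downarrow0$. By
Eq.~(\ref{eq:forms}), $\lambda^{1/2}\|W^{1/2}(H+\lambda)^{-1}\|\le C$. The
resolvent identity now gives
\begin{equation}
\|\lambda(H+\lambda)^{-1}-\lambda(H_0+\lambda)^{-1}\|\to0 .
\label{eq:res}
\end{equation}
Approximating $f(E)$ uniformly on $[0,\infty)$ by polynomials in $(1+E)^{-1}$
proves Eq.~(\ref{eq:norm}).

The bound~(\ref{eq:res}) holds uniformly at each quasimomentum. The lower edge
for $H_0$ is at least
\[
\min\Big\{\sum_ie(k_i):\sum_ik_i\equiv K\Big\}=(\mu/N+o(1))K^2 .
\]
Comparing the norms of the two resolvents at quasimomentum $K$, with
$\lambda=K^2$, proves Eq.~(\ref{eq:edge}).
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{eq:compact})]
We first show that $\|u_T\|$ decays at most polynomially. This is where
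positivity enters. The change of variables $y_i=\int_0^{x_i}b^{-2}$ is
bi-Lipschitz and preserves the order of the particles. On $D$, the positive
function $u_T/B$ solves
\[
\Big(\partial_T-\sum_ia(y_i)\partial_{y_i}^2+gW\Big)\frac{u_T}B=0,
\qquad c\le a=b^{-4}\le C .
\]

Let $\Gamma(\xi)=(1-\xi^2)_+^3$ and, for $T\ge1$,
\[
\underline u=T^{-Nm}\prod_{i=1}^N\Gamma(y_i/\sqrt T-3i).
\]
On its support all gaps are at least $c\sqrt T$, so $|gW|\le C/T$. It is
therefore a subsolution provided that
\[
(C-m)\Gamma+C|\Gamma'|-a\Gamma''\le0\quad\text{on }[-1,1].
\]
Near $\xi=\pm1$, $\Gamma''$ is positive and dominates $|\Gamma'|$. Elsewhere
$\Gamma$ is bounded below. The inequality thus holds for large $m$. At $T=1$
the support is compact in $D$, so $u_1/B\ge c\,\underline u$. The maximum
principle extends this to all $T\ge1$, and $\|u_T\|\ge cT^{-Nm}$.

Now let $M(T)=\|e^{|x|/\sqrt T}u_T\|\ge cT^{-Nm}$. The inequality
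\begin{equation}
M(T/4)\le4^{Nm+1}M(T)
\label{eq:double}
\end{equation}
holds for infinitely many $T=4^j$, since otherwise $M$ would decay too fast.
Because $H\ge0$, we have
$\operatorname{Re}(e^{\beta|x|}He^{-\beta|x|})\ge-\beta^2$. This gives Davies'
bound~\cite{Davies},
\[
\|e^{\beta|x|}e^{-sH}\varphi\|\le e^{\beta^2s}\|e^{\beta|x|}\varphi\| .
\]
With $\beta=2/\sqrt T$ and $s=3T/4$ it yields, for $T$ as in
Eq.~(\ref{eq:double}),
\[
\|e^{2|x|/\sqrt T}u_T\|\le e^3M(T/4)\le CM(T).
\]
By the Cauchy--Schwarz inequality,
$M(T)^2\le\|u_T\|\,\|e^{2|x|/\sqrt T}u_T\|$. Hence $M(T)\le C\|u_T\|$.
Finally, Eq.~(\ref{eq:forms}) and the spectral theorem give
\[
\sqrt T\|H_0^{1/2}u_T\|\le C\|u_{T/4}\|\le CM(T/4)\le C\|u_T\| .\qedhere
\]
\end{proof}

\section{Wave packets at strong repulsion}\label{app:strong}

We keep the notation of Theorem~\ref{th:strong} and write $s=1+t$. Consider
the classical orbit
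\[
\dot Y=2Q,\qquad\dot Q=-\nabla\U(Y),\qquad Y(0)=\bar y,\quad Q(0)=0 .
\]
Energy conservation bounds $Q$ and keeps the gaps away from zero. Each partial
sum $\sum_{i>j}Q_i$ increases, so $Q$ has a limit $Q^\infty$ with weakly
ordered components.

These components are distinct, as is familiar for repulsive
forces~\cite{Galperin}. Indeed, suppose that a maximal group of two or more
particles shared a limit. Its diameter would satisfy $d=o(t)$, $\dot d\to0$,
and $\ddot d\ge cd^{-4}-Ct^{-4}\ge c'd^{-4}$ for large $t$. Then $\dot d<0$,
so $d$ would be bounded and $\ddot d\ge c''>0$, a contradiction.

All gaps of $Y(t)$ are therefore at least $cs$, and $|Q^\infty|^2=\U(\bar y)$.
By reflection symmetry, $Y_i=-Y_{N+1-i}$. For odd $N$ the middle particle
stays at the origin. Every other particle has $Q_i^\infty\ne0$ and will be
called \emph{fast}.

\begin{lemma}\label{lem:packet}
Let $t_0=n^{3/4}$ and $Z(t)=nY(t_0)+2nQ(t_0)(t-t_0)$. Let $H$ act on
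$L^2(\R^N)$, with $g=n^5$. For every $\eta>0$,
\[
\lim_{n\to\infty}\ \sup_{t\ge t_0}
\big\|\one(|x-Z(t)|>\eta nt)\,e^{-itH}\varphi_0(\,\cdot-n\bar y)\big\|=0,
\]
uniformly for $\varphi_0$ in compact subsets of $L^2(\R^N)$.
\end{lemma}

\begin{proof}
The operators involved have norm at most one, so it suffices to treat a fixed
Schwartz function $\varphi_0$. Up to time $t_0$ we follow the wave-packet
method of Hepp and Hagedorn~\cite{Hepp}. Afterwards we use exact Bloch waves.

\emph{Reference evolution.} Let $H_*=p^2$ for even $N$. For odd $N$ add the
lattice potential of the middle particle. The Hessian $A(t)=\U''(Y(t))$
satisfies $|A|\le Cs^{-5}$. Define $\varphi(t)$, independently of $n$, by
\[
i\dot\varphi=(H_*+\tfrac12z\cdot Az)\varphi,\qquad\varphi(0)=\varphi_0 .
\]
This evolution preserves the Schwartz class~\cite{Fujiwara}.

Put $\langle z\rangle^2=1+|z|^2$, $m_1=\|(H_*+1)\varphi\|$ and
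$m_2=\|\langle z\rangle^2\varphi\|$. Integration by parts gives
$\|\langle z\rangle\nabla\varphi\|^2\le Cm_1m_2$. Commuting $H_*$ and
$\langle z\rangle^2$ with the generator then gives
\[
\dot m_1\le Cs^{-5}\sqrt{m_1m_2},\qquad\dot m_2\le C\sqrt{m_1m_2}.
\]
These inequalities are linear in $\sqrt{m_1}$ and $\sqrt{m_2}$, and Gronwall's
lemma yields $m_1\le C$ and $m_2\le Cs^2$. Thus
$\|z\cdot Az\,\varphi\|\le Cs^{-3}$ is integrable, and
$\varphi_+=\lim_{t\to\infty}e^{itH_*}\varphi(t)$ exists.

\emph{Times $t\le t_0$.} Pass to the frame $z=x-nY(t)$ and remove the momentum
$nQ(t)$. Up to a scalar, the exact generator becomes
\[
H_*+\tfrac12z\cdot Az+r(t,z)
-\frac{V_0}4\sum_{i\ \mathrm{fast}}\sum_\pm e^{\pm2i(z_i+nY_i(t))}.
\]
For $|z|\le c_0ns$ with $c_0$ small, Taylor's formula gives
$|r|\le C\langle z\rangle^3n^{-1}s^{-6}$. This includes the correction due to
$\alpha$. Let $\vartheta$ be a smooth function of $z/(ns)$ that equals one near
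the origin and is supported in this region. We apply Duhamel's formula to
$\vartheta\varphi$ and estimate the three errors.

The cutoff contributes $\|[i\partial_t-p^2,\vartheta]\varphi\|\le C/(ns)$,
whose integral is $O(n^{-1}\ln n)$. The term $\|r\vartheta\varphi\|$ is at
most $Cs^{-3}$ and tends to zero for each $t$, so its integral tends to zero.
Each lattice term has the form
\[
\int_0^{t_0}e^{\pm2inY_i(t)}\Xi(t)\,dt,\qquad
\Xi(t)=\mathcal S(t_0,t)\,e^{\pm2iz_i}\vartheta\varphi(t),
\]
where $\mathcal S$ is the exact propagator in this frame. The bounds on $m_1$
and $m_2$ give $\|\Xi\|+\|\dot\Xi\|\le C$. The function $Q_i(t)$ is analytic
and has a nonzero limit, so it has finitely many zeros. Remove intervals of
length $\tau$ around them and integrate by parts on the rest. The integral is
then at most $C\tau+C_\tau t_0/n$. Since $\tau$ is arbitrary, it tends to
zero.

In the moving frame, the exact state at time $t_0$ is therefore
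$e^{-it_0H_*}\varphi_++o(1)$, up to a phase.

\emph{Times $t\ge t_0$.} Approximate $\varphi_+$ by a finite sum of products
$\bigotimes_i\theta_i$. For fast particles take $\hat\theta_i\in C_c^\infty$.
For the middle particle take smooth Bloch packets supported away from the band
edges, whose span is dense.

Put $P_i=nQ_i(t_0)$. For fast $i$, multiply $\hat\theta_i(k)$ by
$\chi(P_i+k)$. Here $0\le\chi\le1$ is smooth and $1$-periodic, vanishes within
$\delta$ of $\Z$, and equals one beyond distance $2\delta$. This changes the
vector by $O(\sqrt\delta)$, uniformly in $n$. We may thus treat a single such
product, and remove both approximations after letting $n\to\infty$.

Return to the laboratory frame and apply $\mathcal B$ to each fast factor. By
Eq.~(\ref{eq:B}) this costs $O(1/n)$. Let $\Theta(t)$ be the evolution of the
resulting product under $H_0$, starting at $t_0$. A fast factor of $\Theta(t)$
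is an integral over a bounded range of $k$, with smooth bounded amplitude and
phase
\[
(P_i+k)(x-Z_i(t_0))-(t-t_0)\,e(P_i+k)-t_0k^2 .
\]
By Lemma~\ref{lem:fast}, the first $k$-derivative of the phase is
$x-Z_i(t)+O(t)$ and all higher ones are $O(t)$. Integration by parts bounds
the factor by $C_j|x-Z_i(t)|^{-j}$ whenever $|x-Z_i(t)|\ge Ct$. The middle
factor obeys the same bound, with $Z_i=0$. For large $n$ and every $j$, it
follows that
\begin{equation}
\||x-Z|\Theta(t)\|\le Ct,\qquad
\|\one(|x-Z|>\eta nt)\Theta(t)\|\le C_{j,\eta}(nt)^{-j}.
\label{eq:tails}
\end{equation}

The gaps of $Z(t)$ are at least $cnt$. So $g|W(x)-W(Z)|\le Cnt^{-4}|x-Z|$ for
$|x-Z|\le c'nt$, and $gW\le Cn^5$ everywhere. Equation~(\ref{eq:tails}) gives
\[
\int_{t_0}^\infty g\,\|[W-W(Z(t))]\Theta(t)\|\,dt\le Cnt_0^{-2}=Cn^{-1/2}.
\]
Up to a phase, $\Theta(t)$ therefore approximates the exact evolution
uniformly for $t\ge t_0$. The second bound in Eq.~(\ref{eq:tails}) proves the
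lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Schneider} U. Schneider \emph{et al.}, Nat. Phys. \textbf{8}, 213
(2012).
\bibitem{Ronzheimer} J. P. Ronzheimer \emph{et al.}, Phys. Rev. Lett.
\textbf{110}, 205301 (2013).
\bibitem{Winkler} K. Winkler \emph{et al.}, Nature \textbf{441}, 853 (2006).
\bibitem{Barbiero} L. Barbiero, C. Menotti, A. Recati, and L. Santos, Phys.
Rev. B \textbf{92}, 180406(R) (2015).
\bibitem{LiSantos} W. Li, A. Dhar, X. Deng, K. Kasamatsu, L. Barbiero, and
L. Santos, Phys. Rev. Lett. \textbf{124}, 010404 (2020).
\bibitem{Gupta} S. Gupta, A. S. Aramthottil, and L. Santos, arXiv:2610.18747.
\bibitem{LiZH} Z.-H. Li, arXiv:2209.12183.
\bibitem{Source} B. Chakrabarti, N. D. Chavda, A. Trombettoni, and A. Gammal,
arXiv:2502.06437.
\bibitem{Roy} R. Roy, A. Trombettoni, and B. Chakrabarti, arXiv:2403.10862.
\bibitem{AschKnauf} J. Asch and A. Knauf, Nonlinearity \textbf{11}, 175
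(1998).
\bibitem{Sabri} A. Boutet de Monvel and M. Sabri, arXiv:2202.00940.
\bibitem{Black} A. Black, D. Damanik, T. Malinovitch, and G. Young,
arXiv:2311.08612.
\bibitem{Lemm} M. Lemm, C. Rubiliani, and J. Zhang, arXiv:2310.14896.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics}, Vols. III and IV (Academic Press, 1979 and 1978), Secs. XI.3, XII.2,
XIII.11, XIII.12 and XIII.16.
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{133}, A171 (1964).
\bibitem{CDZ} H. D. Cornean, J. Derezi\'nski, and P. Zi\'n,
arXiv:math-ph/0511007.
\bibitem{BDZ} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys.
\textbf{80}, 885 (2008).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251
(1973).
\bibitem{Simon} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983);
Ann. Phys. \textbf{158}, 415 (1984).
\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}
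(Cambridge University Press, 1989).
\bibitem{Galperin} G. A. Galperin, Commun. Math. Phys. \textbf{84}, 547
(1982).
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. \textbf{35}, 265 (1974);
G. A. Hagedorn, Commun. Math. Phys. \textbf{71}, 77 (1980).
\bibitem{Fujiwara} D. Fujiwara, J. Anal. Math. \textbf{35}, 41 (1979).
\end{thebibliography}

\end{document}
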